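\documentclass{amsproc}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\numberwithin{Theorem}{section}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newcommand{\dv}{\operatorname{div}}

\begin{document}
\title[Homogeneous curves and towers of coverings]{A homogeneous curve which is not a tower of coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 54F15; Secondary 54F50, 37B45, 37B10}
\keywords{homogeneous, continuum, Menger curve, covering map, invariant measure}

\begin{abstract}
We answer a question of Rogers by constructing an aposyndetic homogeneous
curve which is not an inverse limit of Menger curves and covering maps. The
curve has dense arc components, and it cannot be reached from any locally
connected continuum by a sequence of bundles with totally disconnected fibers.
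\end{abstract}

\maketitle

\section{Introduction}

By a \emph{curve} we mean a one-dimensional continuum. A continuum is
\emph{homogeneous} when its homeomorphism group acts transitively, and
\emph{aposyndetic} when, for any distinct points $x$ and $y$, some subcontinuum
is a neighborhood of $x$ and misses $y$. Consider inverse sequences
$M_0\leftarrow M_1\leftarrow\cdots$ of continua with $M_0$ locally connected.
We call a space homeomorphic to the limit a \emph{tower of coverings} if the
bonding maps are covering maps, and a \emph{tower of bundles} if they are fiber
bundle projections with totally disconnected fibers. We show that there is an
aposyndetic homogeneous curve with dense arc components which is not a tower of
bundles (Theorems \ref{Hom}, \ref{Apo} and \ref{Main}). In particular, it is
not an inverse limit of circles or of Menger curves with covering maps.

The locally connected homogeneous curves are the circle and the Menger curve
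\cite{A}, and the nondegenerate homogeneous continua whose proper subcontinua
are arcs or points are the circle and the solenoids \cite{H}. Case \cite{Ca}
and Rogers \cite{R1} found further homogeneous curves containing arcs, and these
are Cantor bundles over the Menger curve. Prajs \cite{P1} found one which is
arcwise connected but not locally connected; see also \cite{BDLM}. All of these
are towers of coverings. In his program for classifying homogeneous curves,
Rogers asked whether every aposyndetic homogeneous curve which is not locally
connected is an inverse limit of Menger curves and covering maps \cite{R2},
\cite{R3}. The corresponding question for homogeneous curves containing an arc
is among the problems of Prajs \cite{P2}. Our curve answers both negatively. By
contrast, homogeneous smooth matchbox manifolds are towers of coverings
\cite{CH}, \cite{FO}.

To pass from coverings to bundles we use the argument of Clark \cite{Cl} for bundles over tori.
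One homeomorphism close to the identity compares two lifts of a path along
their whole length, so the monodromy of a homogeneous bundle is equicontinuous
and lies in a compact group. We extend this to towers of bundles. A tower of
coverings carries an invariant measure, which we use as an obstruction. On the Cayley tree of a free
group there is a bounded flow in which every vertex emits more than it
receives, which is impossible on a finite graph \cite{BW}. We build into a
curve every finite approximation to such a flow, and this rules out an
invariant measure. The flow is chosen to be Toeplitz, a weak form of almost
periodicity, and this leaves enough symmetry for the curve to be homogeneous.

The curve is a projective Fra\"{\i}ss\'e limit in the sense of Irwin and Solecki
\cite{IS}. Monotone maps of graphs yield the Menger curve \cite{PS}, while
confluent maps yield a curve which is not homogeneous \cite{CKR}; our class of
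maps lies between the two. Toeplitz subshifts without invariant measures are
due to Cortez and G\'omez \cite{CG}, and we prove the special case that we need.
Throughout, $d$ denotes a metric and $F$ is the free group on $a$ and $b$. We
use the Effros theorem \cite{E}, \cite{U} in the following form: given a
homogeneous continuum and $\varepsilon>0$, there is a $\delta>0$ such that if
$d(x,x')<\delta$, then $h(x)=x'$ for some homeomorphism $h$ which moves every
point less than $\varepsilon$.

\section{Bundles}

\begin{Theorem}\label{Bun}
Every homogeneous tower of bundles is a tower of coverings.
\end{Theorem}

\noindent\textbf{Proof}: Let $X=\varprojlim M_j$, with projections $p_j$. Each
composite $M_j\to M_0$ is a bundle projection with compact totally disconnected
fibers. Indeed, if $M_j$ is $U\times D$ over an open set $U$, then after
shrinking $U$ about a given point we can divide $D$ into finitely many clopen
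sets $D'$ so that $M_{j+1}$ is trivial over each $U\times D'$. A path in
$U\times D$ keeps its second coordinate fixed, so paths in $M_0$ lift uniquely
to each $M_j$ and to $X$. Fix $m_0\in M_0$, and let $\Sigma\subset X$ and
$\Sigma_j\subset M_j$ be the fibers over $m_0$. For a loop $\ell$ at $m_0$, let
$x\ell$ denote the end of the lift starting at $x\in\Sigma$.

Let $\mathcal Q$ be a clopen partition of $\Sigma_j$. Write $x\approx x'$ if
$p_j(x\ell)$ and $p_j(x'\ell)$ lie in the same member of $\mathcal Q$ for every
loop $\ell$. We claim that the classes of $\approx$ are open in $\Sigma$.

Choose $\lambda>0$ so that $M_j$ is trivial over every ball of radius
$5\lambda$ in $M_0$. Use the trivialization about $m_0$ to extend $\mathcal Q$
over the closed $\lambda$-ball about $m_0$. Since $M_0$ is uniformly locally
path connected, there is an $\varepsilon>0$ with the following two properties.
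If $d(y,y')<\varepsilon$, then $p_0(y)$ and $p_0(y')$ are joined by a path of
diameter less than $\lambda$. If moreover $y\in\Sigma$, then $p_j(y)$ and
$p_j(y')$ lie in the same member of the extended partition. Let $\delta$ be
given by the Effros theorem for $\varepsilon$. Take $x,x'\in\Sigma$ with
$d(x,x')<\delta$, and a corresponding homeomorphism $h$.

Let $\alpha$ and $\alpha'$ be the lifts of $\ell$ from $x$ and $x'$. Subdivide
the parameter interval so that $\ell$ and $p_0h\alpha$ have diameter less than
$\lambda$ on each piece. At each point $\tau$ of the subdivision join
$\ell(\tau)$ to $p_0h\alpha(\tau)$ by a path of diameter less than $\lambda$,
taking the constant path at $\tau=0$. Each square of this ladder lies in a
trivializing ball, so its lifts to $M_j$ are closed. Since
$\alpha'(0)=h\alpha(0)$, it follows by induction that the rung at $\tau$ lifts
to a path from $p_j\alpha'(\tau)$ to $p_jh\alpha(\tau)$. The last rung shows
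that $p_j(x'\ell)$ and $p_jh(x\ell)$ lie in the same member of the extended
partition. By the choice of $\varepsilon$, this member also contains
$p_j(x\ell)$. Thus $x\approx x'$, and the claim follows.

The classes of $\approx$ therefore form a finite clopen partition of $\Sigma$.
It is permuted by the loops, it is pulled back from $\Sigma_j$, and it refines
$p_j^{-1}\mathcal Q$. Varying $j$ and $\mathcal Q$, we obtain a sequence of such
partitions $\mathcal Q_n$, each refining the last, with mesh tending to $0$.
Transport along paths carries $\mathcal Q_n$ to a well-defined partition of
every fiber of $p_0$. These partitions are constant in any trivialization over
a path connected open set, so collapsing their members yields a finite covering
space $N_n$ of $M_0$. The maps $N_{n+1}\to N_n$ are coverings, and the
surjections $X\to N_n$ separate points. Hence $X\cong\varprojlim N_n$.
\hfill$\square$

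\medskip
In a tower of coverings the loops at $m_0$ permute the finite sets $\Sigma_j$,
so they preserve the inverse limit of the uniform probability measures on
these sets. This is the measure that our curve will lack.

\section{Graphs}

We now construct the curve. A \emph{graph} is a finite nonempty set with a
reflexive and symmetric relation $\sim$. Its \emph{edges} are the pairs $(v,v')$
with $v\sim v'$, including those with $v=v'$. Subsets carry the induced
relation, products carry the coordinatewise relation, and maps preserve $\sim$.
A \emph{walk} is a finite sequence of consecutively adjacent vertices, and
$d_Z$ is the distance in the graph $Z$ measured along walks. A map $f:W\to Z$ is
\emph{monotone} if its fibers are connected and every edge of $Z$ is the image
of an edge. It is \emph{open} if whenever $z\sim f(w)$ there is a $w'\sim w$
with $f(w')=z$.

Let $R$ consist of two oriented cycles $a$ and $b$ of length $20$ with exactly
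one common vertex $o$, so that $\pi_1(R,o)=F$. Let $B$ be obtained from $R$ by
joining $o$ to a third cycle $C$ of length $20$ by a path of length $20$, which
we call the \emph{stem}.

\begin{Definition}
A function $u$ on $F$ with finite range is \emph{Toeplitz} if every
$\gamma\in F$ has a normal subgroup $N$ of finite index such that $u$ is
constant on $\gamma N$.
\end{Definition}

Left translates, right translates and finite tuples of Toeplitz functions are
Toeplitz. Each Toeplitz function $u$ determines a graph $W_u$ and a map
$t_u:W_u\to B$, as follows. The vertices over $o$ are the values of $u$. For
$s\in\{a,b\}$ and each distinct pair of the form $(u(\gamma),u(\gamma s))$, join
the first vertex of the pair to the second by a copy of the cycle $s$, cut open
at $o$. Attach a copy of the stem to each vertex over $o$, and let all these
stems end at the same vertex of a single copy of $C$. The map $t_u$ is open, and
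its fibers over $C$ are single vertices.

\begin{Lemma}\label{Fill}
For each Toeplitz function $u$ there are a Toeplitz function $u'$ and maps
$\lambda_1,\dots,\lambda_k:W_{u'}\to W_u$ over $B$ with the following property.
If an edge $e'$ of $W_{u'}$ and an edge $e$ of $W_u$ lie over the same edge of
$B$, then $\lambda_j(e')=e$ for some $j$.
\end{Lemma}

\noindent\textbf{Proof}: The function
$\gamma\mapsto(u(\gamma),u(\gamma a),u(\gamma b))$ is Toeplitz. Hence there is
a normal subgroup $N$ of finite index such that each of its values is taken
constantly on some coset of $N$. Let $c_1,\dots,c_k$ represent the cosets, put
$u'(\gamma)=(u(c_1\gamma),\dots,u(c_k\gamma))$, and let $\lambda_j$ be induced by
the $j$th coordinate. For any $\gamma$ the elements $c_j\gamma$ meet every
coset. So $u(c_j\gamma)$ runs through all values of $u$, and
$(u(c_j\gamma),u(c_j\gamma s))$ runs through all pairs which label copies of $s$.
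\hfill$\square$

\medskip
A \emph{marked graph} is a connected graph $Z$ with a map $\kappa_Z:Z\to C$. A
closed walk in $Z$ then has a winding number about $C$, and it is
\emph{essential} if this number is not $0$. We mark $B$ by collapsing $R$ and
the stem to a vertex. Only the winding numbers will matter. Since $C$ is long,
two markings which are everywhere within distance $2$ of each other give the
same winding numbers. A map $f:W\to Z$ is \emph{pinched} if $Z$ has an essential
closed walk over each of whose vertices the fiber is a single vertex. Note that
if $f$ is monotone, or open and pinched, then $W$ is automatically connected.

\begin{Definition}
A map $f:W\to Z$ of marked graphs which preserves winding numbers is
\emph{basic} if it is of one of the following types.
\begin{enumerate}
\item[(M)] It is monotone.
\item[(G)] It is open and pinched, and the automorphisms of $W$ over $Z$ are
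transitive on each fiber.
\item[(T)] It is isomorphic over $Z$ to the projection $Z\times_BW_u\to Z$,
where $u$ is Toeplitz and the fiber product is formed with a map $Z\to B$ which
carries some essential closed walk into $C$.
\end{enumerate}
A \emph{morphism} is a finite composite of basic maps.
\end{Definition}

Maps of type (T) are open and pinched, and every morphism is onto on edges.

\begin{Lemma}\label{Mor}
Let $f:W\to Z$ be a morphism.
\begin{enumerate}
\item Every walk in $Z$ lifts, after repeating some of its vertices, from any
vertex over its start. Some positive power of every closed walk lifts in this
sense to a closed walk.
\item If $A\subset Z$ is connected and $Z\setminus A$ contains no essential
closed walk, then $f^{-1}(A)\subset W$ has the same two properties.
\item If $g:Z'\to Z$ is a morphism, then $Z'\times_ZW$ is a marked graph and
both projections are morphisms. The projection to $Z'$ is basic if $f$ is.
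\end{enumerate}
\end{Lemma}

\noindent\textbf{Proof}: It suffices to prove (1) and (2) for basic $f$. The
first statement of (1) follows from the definitions, and the second follows
because fibers are finite. In (2), the statement about essential walks holds
because $f$ preserves winding numbers. Connectedness is clear if $f$ is
monotone. If $f$ is open and pinched, then $A$ meets the essential walk in the
definition of pinched. Lifting walks in $A$ joins every vertex of $f^{-1}(A)$ to
one and the same one-vertex fiber.

For (3), suppose first that $f$ is basic, and mark the fiber product through
$Z'$. Both projections preserve winding numbers. The projection to $Z'$ inherits
from $f$ monotonicity, openness and transitivity on fibers. By (1), applied to
$g$, there is an essential closed walk of $Z'$ lying over any given essential
closed walk of $Z$. So this projection also inherits being pinched and being of
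type (T), and it is basic. In general, write $f$ and $g$ as composites of basic
maps and fill in a grid of such squares.\hfill$\square$

\medskip
Let $Z^\sharp$ be obtained from $Z$ by replacing each edge between distinct
vertices with a path of length $5$. Sending each new vertex to the nearer end of
its path gives a monotone map $Z^\sharp\to Z$, through which we mark $Z^\sharp$.
The graph $Z^\sharp$ has no triangles, and vertices at distance at most $5$ in
$Z^\sharp$ have adjacent images in $Z$.

We choose an inverse sequence of basic maps $f_n:Z_{n+1}\to Z_n$ with $Z_0=B$,
with $Z_{n+1}=Z_n^\sharp$ for odd $n$, and with the following property:
\begin{enumerate}
\item[(E)] for each $n$ and each morphism $f:W\to Z_n$ there is a morphism
$e:Z_m\to W$, $m>n$, such that $fe$ is the bonding map $Z_m\to Z_n$.
\end{enumerate}
This is possible because there are only countably many requirements up to
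isomorphism, and we can meet them in turn. Given $f=g_1\cdots g_r$ with each
$g_i$ basic, pull $g_1$ back to the last graph constructed, and subdivide. By
Lemma \ref{Mor} the new graph has a morphism to the domain of $g_1$. Pull $g_2$
back along this morphism, subdivide, and continue up to $g_r$.

Let $Y=\varprojlim Z_n$, with projections $\pi_n$, and write $x\sim y$ if
$\pi_nx\sim\pi_ny$ for all $n$. This relation is closed. The subdivisions make
it transitive, and they ensure that each class has at most two points. Our
space is
\[
X=Y/{\sim},\qquad\text{with quotient map } q:Y\to X .
\]
A \emph{chart} is a map $\pi=e\pi_m:Y\to Z$ with $e:Z_m\to Z$ a morphism. The
\emph{cell} of a vertex $v\in Z$ is the closed set $q(\pi^{-1}v)$. Since
morphisms are onto on edges, two cells meet exactly when their vertices are
adjacent. No point lies in three cells, and the mesh $\varepsilon_n$ of the
cells of $\pi_n$ tends to $0$. Thus $X$ is a nondegenerate continuum of
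dimension at most one, that is, a curve.

An \emph{automorphism} of $Y$ is a homeomorphism which preserves $\sim$ in both
directions; it induces a homeomorphism of $X$. The next lemma is the usual
back-and-forth argument of \cite{IS}.

\begin{Lemma}\label{Fra}
Let $\pi:Y\to Z$ be a chart.
\begin{enumerate}
\item For each morphism $f:W\to Z$ there is a chart $\pi':Y\to W$ with
$f\pi'=\pi$.
\item For each chart $\pi':Y\to Z$ there is an automorphism $h$ with
$\pi'=\pi h$.
\end{enumerate}
\end{Lemma}

\noindent\textbf{Proof}: Write $\pi=e_0\pi_{m_0}$. For (1), pull $f$ back along
$e_0$ and apply (E). For (2), repeated use of (1) gives $m_0<m_1<\cdots$ and
morphisms $e_{i+1}:Z_{m_{i+1}}\to Z_{m_i}$ such that
\[
e_0e_1\pi_{m_1}=\pi'\quad\text{and}\quad
e_ie_{i+1}\pi_{m_{i+1}}=\pi_{m_{i-1}}\quad(i\geq1).
\]
The equations $\pi_{m_i}h=e_{i+1}\pi_{m_{i+1}}$ for even $i$ define $h$, and the
same equations for odd $i$ define its inverse.\hfill$\square$

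\section{Homogeneity}

We first improve Lemma \ref{Fra} so as to control the image of any one point.

\begin{Lemma}\label{Point}
Let $f:W\to Z$ be basic, let $\pi:Y\to Z$ be a chart, and let $x\in Y$ and
$w_0\in W$. Suppose that $f(w_0)=\pi(x)$, or that $f$ is monotone and
$f(w_0)\sim\pi(x)$. Then there is a chart $\pi':Y\to W$ with $\pi'(x)=w_0$ and
$d_Z(f\pi'y,\pi y)\leq2$ for all $y\in Y$.
\end{Lemma}

\noindent\textbf{Proof}: \emph{Type} (M). Let $K_2=\{0,1\}$ with $0\sim1$. Lift
$\pi$ through the monotone projection $Z\times K_2\to Z$, and let $(z_0,i_0)$
be the image of $x$. Put
\[
V=\{(z,i,w)\in Z\times K_2\times W\mid d_Z(z,fw)\leq2,\text{ and }
w=w_0\text{ if }(z,i)=(z_0,i_0)\},
\]
marked through $Z$. The projection $V\to Z\times K_2$ is monotone. Each fiber
is either $\{w_0\}$ or the preimage of a ball under $f$. An edge lifts with
constant last coordinate, where we use $w_0$ if $(z_0,i_0)$ is one of its ends.

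The projection $V\to W$ is monotone as well. The fiber over $w$ is the product
of a ball with $K_2$, less at most one vertex in the layer $i_0$, so it is
connected through the other layer. Edges lift by $w\mapsto(fw,1-i_0,w)$. This
projection preserves winding numbers because $d_Z(z,fw)\leq2$.

Now lift the chart on $Z\times K_2$ to $V$. The image of $x$ must be
$(z_0,i_0,w_0)$, and composing with $V\to W$ gives $\pi'$.

\emph{Type} (G). Lift $\pi$ to $W$ and compose with an automorphism over $Z$.

\emph{Type} (T). Write $W=Z\times_BW_u$, and let $W'=Z\times_BW_{u'}$ with $u'$
as in Lemma \ref{Fill}. That lemma gives maps $\lambda_1,\dots,\lambda_k:W'\to W$
over $Z$ such that, for any edges $e'$ of $W'$ and $e$ of $W$ over the same edge
of $Z$, some $\lambda_j$ carries $e'$ to $e$. Let $V\subset W'\times W^k$
consist of all $(w';w_1,\dots,w_k)$ in which $(w_1,\dots,w_k)$ is a
rearrangement of $(\lambda_1w',\dots,\lambda_kw')$, and mark $V$ through $Z$.
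Consider the maps
\[
V\to W'\quad\text{and}\quad V\to W'\times_ZW,\qquad
(w';w_1,\dots,w_k)\mapsto w'\quad\text{and}\quad(w',w_1).
\]
The symmetric group acts on $V$ by automorphisms and is transitive on the
fibers of the first map. The stabilizer of the index $1$ is transitive on the
fibers of the second. The first map is plainly onto on edges, and the second is
onto on edges by the property of the $\lambda_j$. So both are open. Both are
pinched, since $W$, $W'$ and $V$ have one-vertex fibers over an essential closed
walk of $Z$ which is carried into $C$. Thus both maps are of type (G). It
follows that the projection $V\to Z$ and the map $V\to W$ given by $w_1$ are
morphisms.

Lift $\pi$ to a chart on $V$, and let $(w';w_1,\dots,w_k)$ be the image of $x$.
The property of the $\lambda_j$, applied to the edges $(w',w')$ and $(w_0,w_0)$,
gives $w_j=w_0$ for some $j\geq1$. Compose the chart with the automorphism of $V$
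which exchanges the indices $1$ and $j$, and then with $V\to W$. This gives a
chart $\pi'$ with $\pi'(x)=w_0$ and $f\pi'=\pi$.\hfill$\square$

\begin{Theorem}\label{Hom}
$X$ is homogeneous.
\end{Theorem}

\noindent\textbf{Proof}: Define the \emph{$n$-displacement} of an automorphism
$h$ to be $\max_y d_{Z_n}(\pi_nhy,\pi_ny)$. Let $n$ be even, let $m>n$, and
suppose that $\pi_nx\sim\pi_ny$. Lemmas \ref{Point} and \ref{Fra}, applied to
the identity of $Z_n$, give an automorphism $h$ of $n$-displacement at most $2$
such that $x_n=hx$ satisfies $\pi_nx_n=\pi_ny$. Given $x_i$ with
$\pi_ix_i=\pi_iy$, the same lemmas applied to $f_i$ give an automorphism $h_i$ of
$i$-displacement at most $2$ such that $x_{i+1}=h_ix_i$ satisfies
$\pi_{i+1}x_{i+1}=\pi_{i+1}y$.

By downward induction, the $i$-displacement of $h_{m-1}\cdots h_i$ is at most
$3$ for odd $i$ and at most $5$ for even $i$. Indeed, for odd $i$ the map $f_i$
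reduces distances of at most $5$ to at most $1$, and for even $i$ it does not
increase distances. So $h_{m-1}\cdots h_nh$ has $n$-displacement at most $7$.
It induces a homeomorphism of $X$ which moves no point more than
$8\varepsilon_n$ and carries $q(x)$ to within $\varepsilon_m$ of $q(y)$.
Disjoint cells of $\pi_n$ are a positive distance apart, so we have proved the
following approximate form of the Effros property:
\begin{enumerate}
\item[$(\ast)$] for each $\varepsilon>0$ there is a $\delta(\varepsilon)>0$ such
that, if $d(\xi,\xi')<\delta(\varepsilon)$, then homeomorphisms within
$\varepsilon$ of the identity carry $\xi$ arbitrarily close to $\xi'$.
\end{enumerate}

The rest is a standard convergence argument. Fix a complete metric $D$ on the
homeomorphism group of $X$. For a homeomorphism $g$, choose $\eta_i(g)>0$ so
that $D(hg,g)<2^{-i}$ whenever $h$ is within $\eta_i(g)$ of the identity. Put
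$g_0=g_1=\mathrm{id}$, and let $\xi_0,\xi_1\in X$ satisfy the case $i=0$ of
\[
d(\xi_i,\xi_{i+1})<\min\{2^{-i},\delta(\eta_i(g_i))\}.
\]
Suppose this inequality holds for $i$. By $(\ast)$ there is an $h$ within
$\eta_i(g_i)$ of the identity such that it holds for $i+1$ with
$\xi_{i+2}=h\xi_i$. Put $g_{i+2}=hg_i$. Then $g_{2i}$ and $g_{2i+1}$ converge to
homeomorphisms $g$ and $g'$ with $g\xi_0=g'\xi_1$. So the orbits of the
homeomorphism group are open, and since $X$ is connected there is only one.
\hfill$\square$

\begin{Lemma}\label{Path}
Let $x\in Y$, and let $v_0,\dots,v_r$ be a walk in $Z_n$ with $v_0=\pi_nx$.
There is a path $\alpha:[0,r+1]\to X$ starting at $q(x)$ which carries each
interval $[j,j+1]$ into the cell of $v_j$.
\end{Lemma}

\noindent\textbf{Proof}: Regard the walk as a step function
$\sigma_n:[0,r+1]\to Z_n$. By Lemma \ref{Mor}(1) we can subdivide the steps
repeatedly to obtain step functions $\sigma_l$, $l\geq n$, with values in $Z_l$.
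They have adjacent values on consecutive steps, and they satisfy
$\sigma_l(0)=\pi_lx$ and $f_l\sigma_{l+1}=\sigma_l$. Let $\alpha(\tau)$ be the
image under $q$ of the point $(\sigma_l(\tau))_l$ of $Y$. Parameters closer than
the shortest step of $\sigma_l$ have images within $2\varepsilon_l$ of each
other, so $\alpha$ is continuous.\hfill$\square$

\begin{Theorem}\label{Apo}
$X$ is aposyndetic, and its arc components are dense.
\end{Theorem}

\noindent\textbf{Proof}: Each $Z_n$ is connected, so Lemma \ref{Path} gives the
density. Now let $\xi\neq\xi'$, and choose $n$ with $\varepsilon_n<d(\xi,\xi')$.
Let $K_3$ be the complete graph on three vertices, and lift $\pi_n$ to a chart
$\pi:Y\to Z_n\times K_3$. The set $S=\pi(q^{-1}\xi')$ consists of one vertex or
two adjacent vertices, so it contains no essential closed walk. Its complement
$A$ is connected, since $S$ misses one of the three layers. By Lemma
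\ref{Mor}(2), the preimage of $A$ in $Z_l$ is connected for all large $l$. Hence
$q(\pi^{-1}A)$ is a continuum. It misses $\xi'$, and it contains every point
outside the cells of $\pi_n$ through $\xi'$. So it is a neighborhood of $\xi$.
\hfill$\square$

\section{Measures}

It remains to show that $X$ is not a tower of bundles. We regard a pair
$\theta=(\theta_a,\theta_b)$ of real functions on $F$ as a flow on the Cayley
tree, carrying the amount $\theta_s(\gamma)$ along the edge from $\gamma$ to
$\gamma s$. The group $F$ acts on the edges on the left, $|\gamma|$ denotes word
length, and
\[
\dv\theta(\gamma)=\sum_{s\in\{a,b\}}\bigl(\theta_s(\gamma)-\theta_s(\gamma s^{-1})\bigr).
\]

\begin{Lemma}\label{Flow}
There is a Toeplitz function $\theta:F\to\mathbf Z^2$ with $\dv\theta\geq1$
everywhere.
\end{Lemma}

\noindent\textbf{Proof}: Let $E_1\subset E_2\subset\cdots$ be finite sets
exhausting the edges. We construct flows $\theta^n$ with values in $[-1,1]$ and
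normal subgroups $F=N_0\supset N_1\supset\cdots$ of finite index. They will
satisfy $\dv\theta^n\geq1+2^{-n}$, and for $1\leq j\leq n$ and $e\in E_j$ the
flow $\theta^n$ will take the constant value $\theta^j(e)$ on the orbit $N_je$.
Let $\theta^0$ be the unit flow directed away from the identity, whose
divergence is at least $2$.

Given $\theta^n$, choose a finitely supported function $\rho$ from the edges to
$[0,1]$ which equals $1$ on $E_{n+1}$ and differs by at most $2^{-n-4}$ on edges
with a common vertex. Since $F$ is residually finite, we can choose $N_{n+1}$ so
that the translates of the support of $\rho$ by distinct elements of $N_{n+1}$
have no vertex in common. Put
\[
\theta^{n+1}(\nu e)=\rho(e)\,\theta^n(e)+(1-\rho(e))\,\theta^n(\nu e)
\qquad(\nu\in N_{n+1},\ e\in\operatorname{supp}\rho),
\]
and let $\theta^{n+1}=\theta^n$ elsewhere. On the four edges at any vertex, this
differs by at most $2\cdot2^{-n-4}$ from a convex combination, with constant
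coefficients, of $\theta^n$ and a translate of $\theta^n$. Hence
$\dv\theta^{n+1}\geq1+2^{-n-1}$. If $\nu e\in N_jE_j$ with $j\leq n$, then
$\theta^n(\nu e)=\theta^n(e)$, so the values fixed earlier are unchanged. Also
$\theta^{n+1}$ is constant on $N_{n+1}e$ for each $e\in E_{n+1}$. This completes
the induction.

The pointwise limit $\theta^\infty$ has divergence at least $1$, and it is
constant on $N_je$ for each $e\in E_j$. Let $\theta$ be the integer part of
$3\theta^\infty$. Then $\theta$ is Toeplitz and $\dv\theta\geq3-2$.
\hfill$\square$

\begin{Theorem}\label{Main}
$X$ is not a tower of bundles.
\end{Theorem}

\noindent\textbf{Proof}: Suppose that it is. By Theorems \ref{Hom} and
\ref{Bun}, $X$ is the limit of locally connected continua $M_i$ under covering
maps. Let $|B|$ be the geometric realization of $B$, with edges of length $1$.
Since $B$ has no cycle shorter than $20$, two loops in $|B|$ which stay within
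distance $5$ of each other are homotopic along short geodesics. Their
corresponding lifts to the universal covering tree stay equally close.

There is a continuous $\varphi:X\to|B|$ which carries the $\pi_0$-cell of each
vertex $v$ into the closed $\frac12$-ball about $v$. To obtain it, send the
intersection of two cells to the midpoint of the corresponding edge, and extend
over each cell using the fact that the ball is an absolute retract. The points
which lie in the cell of $o$ and in no other cell of $\pi_0$ form an open set
$O$. It is nonempty, because $Z_2=Z_1^\sharp$ has a vertex all of whose
neighbors lie over $o$. Fix $\xi_0\in O$.

Choose $M=M_i$ with $i$ large, and let $p:X\to M$ be the projection. We may
assume that the fiber $\Sigma$ through $\xi_0$ lies in $O$. Since $|B|$ is a
polyhedron, we may also assume that there is a map $\psi:M\to|B|$ with $\psi p$
within $\frac12$ of $\varphi$. The loops at $m_0=p(\xi_0)$ act on $\Sigma$, and
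they preserve the probability measure $\mu$ described at the end of Section 2.
Call such a loop $\ell$ \emph{low} if $\psi\ell$ stays within distance $4$ of
$R$. As $\psi(m_0)$ is within $1$ of $o$, a low loop has a well-defined class
$[\ell]\in F$. These classes form a subgroup $H$.

We claim that $H$ has finite index. Cover $M$ by finitely many path connected
open sets whose images under $\psi$ have diameter less than $1$. For
$\gamma\in F$, Lemma \ref{Path} gives a path $\alpha_\gamma$ from $\xi_0$ which
follows a closed walk in $R$ representing $\gamma$. Then $\psi p\alpha_\gamma$
stays within $\frac32$ of a loop in $R$ representing $\gamma$. If
$p\alpha_\gamma$ and $p\alpha_{\gamma'}$ end in the same member of the cover,
then joining their ends in that member gives a low loop of class
$\gamma\gamma'^{-1}$. So $H$ has finitely many cosets.

Let $\theta$ be as in Lemma \ref{Flow}. For $k\geq1$, let $u_k(\gamma)$ be the
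\emph{pattern}
\[
\zeta\mapsto\theta(\gamma\zeta),\qquad|\zeta|\leq k .
\]
The function $u_k$ is Toeplitz, and $t=t_{u_k}:W_{u_k}\to B$ is of type (T). So
there is a chart $\pi:Y\to W_{u_k}$ with $t\pi=\pi_0$. Distinct vertices over
$o$ are not adjacent, so each $\xi\in\Sigma$ lies in exactly one cell of $\pi$.
The vertex of this cell is a pattern $\Theta^k_\xi$, which is locally constant
in $\xi$. We claim that for each low loop $\ell$ there is a $k_0$ such that
\[
\Theta^k_{\xi\ell}([\ell]^{-1}\zeta)=\Theta^k_\xi(\zeta)
\qquad\text{for all }k\geq k_0,\ \xi\in\Sigma\text{ and }|\zeta|\leq k-k_0 .
\tag{$\ast\ast$}
\]

Let $\alpha$ be the lift of $\ell$ from $\xi$. Take a subdivision $(\tau_j)$ of
the parameter interval, and choose vertices $w_j$ of $W_{u_k}$ whose cells
contain the points $\alpha(\tau_j)$. If the subdivision is fine enough, then
$(w_j)$ is a walk from $\Theta^k_\xi$ to $\Theta^k_{\xi\ell}$, and $\psi\ell$
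has diameter less than $1$ on each piece. Since $t(w_j)$ is within $1$ of
$\psi\ell(\tau_j)$, the closed walk $(t(w_j))$ stays within $3$ of $\psi\ell$.
Consequently it does not reach $C$, and it represents $[\ell]$. Moreover, its
lift to the universal covering tree stays in a bounded set which depends on
$\ell$ but not on $k$ or $\xi$.

Cut the walk at its passages over $o$. Since it does not reach $C$, each piece
either returns to the vertex of $W_{u_k}$ from which it started without crossing
a copy of $a$ or $b$, or crosses exactly one such copy. In the second case it
reads a letter $s\in\{a^{\pm1},b^{\pm1}\}$. It then passes from a pattern
$\Theta$ to a pattern $\Theta'$ with $\Theta'(\zeta)=\Theta(s\zeta)$ wherever
both sides are defined. Let $g$ be the product of the letters read so far. We
always have $|g|\leq k_0$, for some $k_0$ depending only on $\ell$. For
$|\zeta|\leq k-k_0$, the value of the current pattern at $g^{-1}\zeta$ is
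therefore defined throughout, and it never changes. At the start $g=1$ and at
the end $g=[\ell]$, which proves $(\ast\ast)$.

Now put $\overline\Theta{}^k=\int_\Sigma\Theta^k_\xi\,d\mu(\xi)$. These functions
are uniformly bounded, and $\dv\overline\Theta{}^k(\zeta)\geq1$ for $|\zeta|<k$.
A subsequence converges pointwise to a flow $\overline\Theta$ on all of $F$ with
$\dv\overline\Theta\geq1$. By $(\ast\ast)$ and the invariance of $\mu$, this flow
is invariant under left translation by $H$. So it descends to the finite set
$H\backslash F$. Right multiplication by $a$ and by $b$ permutes this set, and
hence
\[
0=\sum_{H\gamma\in H\backslash F}\dv\overline\Theta(\gamma)\geq[F:H]>0,
\]
a contradiction.\hfill$\square$

\medskip
A locally connected continuum is trivially a tower of coverings, so $X$ is not
locally connected. Thus $X$ is a counterexample to the questions of Rogers and
Prajs stated in the introduction. The last proof applies without change to the
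product of $X$ with a torus, once each cell is replaced by its product with the
torus. So in every positive finite dimension there is a homogeneous continuum
with dense arc components which is not a tower of bundles. Our argument does not
decide two related questions: whether every aposyndetic homogeneous curve
contains an arc, and whether $X$ is an inverse limit of Menger curves when the
bonding maps are only required to be fibrations.

\end{document}
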